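\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{The geometric sieve for diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
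We prove Ekedahl's geometric sieve for the solutions of $a_1x_1^k+\dots+a_sx_s^k=N$, in every degree $k$, once $s\ge k^2+3k$. This is within $O(k)$ variables of the range in which the solutions can at present be counted. We deduce asymptotic formulae for coprime values of polynomials in Waring's problem and for local solubility in families. We also answer Wittenberg's question on purity of strong approximation for diagonal hypersurfaces over $\QQ$ in $O(k\log k)$ variables. The proof uses neither a group action nor rational curves on the hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a subvariety of codimension $2$ in affine space. Ekedahl \cite{Ek} showed that the integer points which reduce into $Z$ modulo some prime $p>M$ have an upper density that tends to zero as $M\to\infty$. This result, the geometric sieve, allows one to impose congruence conditions at all primes at once. It underlies work of Poonen \cite{Po} on coprime values of polynomials, of Poonen and Voloch \cite{PV} on local solubility, and of Bhargava \cite{Bh} on square-free discriminants.

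Browning and Heath-Brown \cite{BHB} extended the sieve to projective quadrics of rank at least $5$. Affine quadrics were treated by Cao and Huang \cite{CH} and by Cao, Huang and Zhang \cite{CHZ}, and toric varieties by Huang \cite{Hu}. On each of these varieties a group acts with a dense orbit. The difficulty in going further lies with primes that are too large for any equidistribution theorem. Ekedahl handles them by sorting the points into lines, since a line that misses $Z$ can meet it modulo only a few large primes. One therefore seems to need most of the points to lie on curves containing many others.

The aim of this paper is to dispense with such curves, and so to establish the sieve for diagonal hypersurfaces of any degree in few variables. Throughout we take $k\ge 2$ and
\[F(X_1,\dots,X_s)=a_1X_1^k+\dots+a_sX_s^k,\]
with non-zero integer coefficients.

\begin{theorem}\label{t1}
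Let $s\ge k^2+3k$ and let $X\subset\PP^{s-1}$ be the hypersurface $F=0$. Let $Z\subset X$ be a closed subset of codimension at least $2$, defined over $\QQ$, with closure $\mathcal{Z}$ in $\PP^{s-1}_\ZZ$. Then the number of $x\in X(\QQ)$ of height $H(x)\le B$ that reduce into $\mathcal{Z}$ modulo some prime $p>M$ is
\[\ll_{X,Z}\left(M^{-1/4}+o(1)\right)B^{s-k},\]
as $B\to\infty$, uniformly for $M\ge 1$.
\end{theorem}

Here $H$ is the naive height. If $X$ is everywhere locally soluble then the total number of points has order $B^{s-k}$. For large $k$ an asymptotic formula for this number is known only when $s\ge k^2-k+O(\sqrt{k})$; see Bourgain \cite{Bo} and Wooley \cite{Wo}. Thus the sieve costs only $O(k)$ extra variables.

Theorem \ref{t1} is the case $N=0$ of the following result, which also covers definite equations.

\begin{theorem}\label{t2}
Let $s\ge k^2+3k$ and let $G_1,\dots,G_r\in\ZZ[X_1,\dots,X_s]$. Assume that
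\begin{equation}\label{hyp}
\dim\{F=N,\ G_1=\dots=G_r=0\}\le s-3\quad\text{for every $N\in\mathbb{C}$.}
\end{equation}
Then the number of $\x\in\ZZ^s\cap[-B,B]^s$ with $F(\x)=N$, for which some prime $p>M$ divides all of $G_1(\x),\dots,G_r(\x)$, is
\[\ll_{F,G_1,\dots,G_r}\left(M^{-1/4}+o(1)\right)B^{s-k},\]
as $B\to\infty$, uniformly for $N\in\ZZ$ and $M\ge1$.
\end{theorem}

The number of variables does not depend on the degrees of the $G_i$. The method has two limitations. It relies on the additive shape of $F$, and so does not treat general forms. It also gives no rate for the term $o(1)$. For $k=2$ and $N=0$ the result of \cite{BHB} is stronger, both in the error term and in the number of variables.

\medskip

Our first application concerns coprime values. Let $\sigma_\infty$ be the continuous probability density of $F$ on $[0,1]^s$. For a compact open set $\Omega\subset\ZZ_p^s$ put
\[\sigma_p(\Omega)=\lim_{l\to\infty}p^{l}\,\mathrm{vol}\{\x\in\Omega: F(\x)\equiv N \bmod{p^l}\}.\]
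Let $\Omega_p^*$ be the set of $\x\in\ZZ_p^s$ for which some $G_i(\x)$ is a unit.

\begin{cor}\label{c1}
Under the hypotheses of Theorem \ref{t2}, the number of solutions of $F(\x)=N$ with $1\le x_i\le B$ and $\gcd(G_1(\x),\dots,G_r(\x))=1$ is
\[\Big(\sigma_\infty(N/B^k)\prod_p\sigma_p(\Omega_p^*)+o(1)\Big)B^{s-k},\]
uniformly in $N$.
\end{cor}

On taking $a_i=1$ and $B=N^{1/k}$ one gets the asymptotic formula in Waring's problem, subject to any coprimality condition that satisfies \eqref{hyp}.

\medskip

Next, Wittenberg \cite[Question 2.11]{Wi} has asked whether strong approximation survives the removal of a closed subset of codimension $2$. For projective quadrics see \cite{BHB}. Zhang \cite{Zh} has recently given a positive answer for all smooth complete intersections of sufficiently large dimension over a number field, by joining pairs of rational points with conics. The same author treats certain del Pezzo varieties in \cite{Zh2}. For diagonal hypersurfaces we need far fewer variables than in \cite{Zh}.

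\begin{cor}\label{c2}
Let $X\subset\PP^{s-1}$ be the hypersurface $F=0$, where
\[s\ge\min\{k^2+3k,\ 8k\log k+12k\},\]
and assume that $X(\RR)\ne\emptyset$. Let $Z\subset X$ be closed of codimension at least $2$, and let $U=X\setminus Z$. Then $U(\QQ)$ is dense in the space $U(\mathbf{A}_\QQ^f)$ of finite adelic points.
\end{cor}

The order $k\log k$ is that of the best bounds for mere solubility in Waring's problem \cite{Wo92}. It lies well below the threshold of about $k^2/2$ variables, under which the spaces of rational curves of large degree on a general hypersurface are expected not to be uniruled; see Starr \cite{St} and Beheshti \cite{Be}. One would therefore not expect to reach this range by constructing rational curves.

\medskip

Finally, a conjecture of Loughran \cite[Conj.~1.7]{Lo} predicts that a positive proportion of the fibres in a family are everywhere locally soluble when the family is split in codimension $1$. (A scheme is split if it has a geometrically integral open subscheme.) This was proved over projective space by Bright, Browning and Loughran \cite{BBL}, and over quadrics in \cite{BHB}.

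\begin{cor}\label{c3}
Let $X$ be as in Theorem \ref{t1}. Let $Y$ be a smooth, geometrically integral, quasi-projective variety over $\QQ$ with $Y(\mathbf{A}_\QQ)\neq\emptyset$. Let $\pi:Y\to X$ be dominant, with geometrically integral generic fibre and with split fibres over all points of codimension $1$. Then the proportion of $x\in X(\QQ)$ with $H(x)\le B$ for which $\pi^{-1}(x)$ is everywhere locally soluble tends to a positive product of local densities.
\end{cor}

\medskip

We now outline the proof of Theorem \ref{t2}. Primes up to a small power of $B$ are handled by mean value estimates. For the others we split the variables into two halves $\uu$ and $\w$. Once the value of $F$ on each half is fixed, the solutions form a product set. Given $R$ values of $\w$, Siegel's lemma provides a polynomial in $\uu$ of degree only $O(\sqrt R)$ that vanishes on the $R$ corresponding slices of the variety $G_1=\dots=G_r=0$. Hence a typical $\uu$ meets these slices modulo only $O(\sqrt{R})$ large primes. Auxiliary polynomials have been used to bound greatest common divisors by Garc\'ia-Fritz and Pasten \cite{GP} and by Barrios \cite{Ba}, and in sieve theory by Walsh \cite{Wa}.

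It remains to prevent one prime from serving for many slices. For this we show that the representations of a typical integer are Zariski dense modulo every large prime, however large. This is the main step, and it occupies Sections \ref{s:rigid} and \ref{s:dense}. The use of ultraproducts to study finite fields of large characteristic follows Tao \cite{Ta}.

\section{Mean value estimates}\label{s:mean}

All implied constants may depend on $F$ and the $G_i$. For Corollary \ref{c2} we must let the variables have different ranges. Suppose that for each large $B$ we are given intervals of integers $I_1,\dots,I_s\subset[1,B]$, each with at least $B^\eta$ elements, where $\eta>0$ is fixed. Let the $x_i$ be independent random variables, uniform on $I_i$. We call $i$ \emph{long} if $I_i=[1,B]\cap\ZZ$. For a set $J$ of indices put
\[\x_J=(x_i)_{i\in J},\qquad S_J=\sum_{i\in J}a_ix_i^k.\]
We call $J$ a \emph{block} if there is a constant $\delta\in(0,\eta]$ such that
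\begin{equation}\label{block}
\sum_{c\in\ZZ}\Pr(S_J=c,\ \x_J\equiv\xi \bmod q)^2\ll q^{1+z(\xi)/2-2\#J}B^{-k},
\end{equation}
for $q=1$ and all primes $q\le B^\delta$, and for all $\xi$. Here $z(\xi)$ is the number of coordinates of $\xi$ divisible by $q$. Any set containing a block is a block, since each further variable convolves the distribution with a measure of mass $O(1/q)$.

Vinogradov's mean value theorem (\cite{BDG} and \cite[Cor.~1.3]{Wo}) states that, for $m>l(l+1)/2$, we have
\begin{equation}\label{vmvt}
\#\Big\{\y,\y'\in([0,Y]\cap\ZZ)^m:\sum_i y_i^j=\sum_i y_i'^j\ \ (1\le j\le l)\Big\}\ll Y^{2m-l(l+1)/2}.
\end{equation}
We set $m_0=k(k+1)/2+1$.

\begin{lemma}\label{long}
Any $m_0$ long indices form a block. Moreover, for this block the left side of \eqref{block} is $O(q^{k-2m_0}B^{-k})$ for every $q\le B$.
\end{lemma}

\begin{proof}
Suppose first that all the $a_i$ are equal, and that all coordinates of $\xi$ equal $b\in[1,q]$. Write $x_i=b+qy_i$, with $0\le y_i\le Y=B/q$. We must count pairs $\y,\y'$ for which the integers $h_j=\sum_i(y_i^j-y_i'^j)\ll Y^j$ satisfy
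\[\sum_{j=1}^k\binom kj b^{k-j}q^{j-1}h_j=0.\]
By \eqref{vmvt} and Cauchy's inequality, each vector $(h_j)$ arises from $O(Y^{2m_0-k(k+1)/2})$ pairs. There are $O(Y^{k(k-1)/2})$ vectors, since $h_1,\dots,h_{k-1}$ determine $h_k$. This gives the bound $O(q^{k-2m_0}B^{-k})$. If $q$ is a prime with $q\nmid kb$ and $q\le B^{1/k}$, then $h_2,\dots,h_{k-1}$ determine $h_1$ modulo $q^{k-1}\le Y$, and we save a factor $q^{k-1}$.

In general, orthogonality and H\"older's inequality bound the left side of \eqref{block} by the geometric mean of $m_0$ expressions of this special kind. The lemma follows, since $(k-1)/m_0\le 1/2$.
\end{proof}

Smaller blocks come from the classical device of diminishing ranges \cite[Chap.~5]{Va}. Let $\rho>0$ be small in terms of $F$, and put
\[\ell=\lceil k\log (2k^2)\rceil,\qquad P_1=\rho B,\qquad P_{i+1}=\rho P_i^{1-1/k}.\]

\begin{lemma}\label{short}
Any $2k$ long indices, together with $\ell$ indices whose ranges are $(P_i,2P_i]$ for $1\le i\le \ell$, form a block.
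\end{lemma}

\begin{proof}
Let $f_i(\alpha)$ be the expectation of $e(a_i\alpha x_i^k)1_{x_i\equiv\xi_i \bmod q}$. The left side of \eqref{block} is $\int_0^1\prod_i|f_i|^2d\alpha$. Changing a variable in $(P_i,2P_i]$ alters its $k$th power by at least $P_i^{k-1}$, which exceeds the total contribution of all later variables. Thus the $\ell$ short variables give distinct sums, and
\begin{equation}\label{dim}
\int_0^1\prod_{i\text{ short}}|f_i|^2d\alpha\ll (P_1\cdots P_\ell)^{-1}\ll B^{-k+k(1-1/k)^\ell}\le B^{-k+1/(2k)}.
\end{equation}

Put $Q=B^{1/5}$, and take major arcs $\alpha=b/n+\beta$ with $(b,n)=1$, $n\le Q$ and $|\beta|\le QB^{-k}$. A Weyl sum of length $B$ and degree $k$, whose leading coefficient is within $n^{-2}$ of a reduced fraction with denominator $n$, is
\[\ll B^{1+\ve}(n^{-1}+B^{-1}+nB^{-k})^{1/(k(k-1))}.\]
This is \cite[Thm.~5]{Bo}, or Weyl's inequality if $k=2$. We detect the congruence with additive characters, and find on the minor arcs that
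\begin{equation}\label{minor}
f_i(\alpha)\ll B^{\ve-1/(5k(k-1))}
\end{equation}
for long $i$. With \eqref{dim}, the minor arcs contribute $O(B^{-k-3/(10k)})$, which is acceptable if $\delta$ is small.

On the major arcs we split a long variable into classes modulo $qn$. A complete exponential sum of degree $k$ modulo $n$, whose non-constant coefficients have no factor in common with $n$, is $O(n^{1-1/k+\ve})$ by \cite[Thm.~7.1]{Va}. Hence
\begin{equation}\label{major}
f_i(\alpha)\ll q^{-1}\left(\frac{n}{(n,q_i)}\right)^{-1/k+\ve}(1+B^k|\beta|)^{-1/k}+\frac{Q^2}{B},
\end{equation}
where $q_i=q$ if $q\nmid\xi_i$, and $q_i=q^k$ otherwise. The integral of $|f_i|^{4k}$ over the major arcs is therefore $O(q_iq^{-4k}B^{-k})$. We obtain \eqref{block} from H\"older's inequality, using $f_i\ll 1/q$ for the short variables.
\end{proof}

We shall also need to know that adding a $k$th power spreads out any sparse set. Put $\kappa=1/(2m_0)$.

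\begin{lemma}\label{spread}
Let $\nu$ be the distribution of $ay^k$, where $a\neq 0$ is a fixed integer and $y$ is uniform on $[1,B]$. If $h:\ZZ\to\RR$ is supported on at most $\theta B^k$ integers, then $\|\nu*h\|_2\ll\theta^\kappa\|h\|_2$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
\[\|\nu*h\|_2\le\|\hat\nu\|_{2m_0}\|\hat h\|_\infty^{1/m_0}\|\hat h\|_2^{1-1/m_0}.\]
Here $\|\hat\nu\|_{2m_0}\ll B^{-k\kappa}$ by Lemma \ref{long}, and $\|\hat h\|_\infty\le(\theta B^k)^{1/2}\|h\|_2$.
\end{proof}

\section{The geometric sieve for diagonal forms: preliminaries}\label{s:prelim}

We say that a set $J$ of indices is \emph{admissible} if either
\begin{itemize}
\item[(a)] it consists of at least $m_0+k-1$ long indices; or
\item[(b)] it is the disjoint union of a block of some size $m\ge2$ and at least $m-1$ long indices.
\end{itemize}
In both cases $J$ is a block, and it remains one when a suitable long index is removed. We shall prove the following general result.

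\begin{theorem}\label{t3}
Assume \eqref{hyp}, and suppose that $\{1,\dots,s\}$ is the disjoint union of admissible sets $J_1$ and $J_2$. Then the probability that $F(\x)=N$, and that some prime $p>M$ divides every $G_i(\x)$, is
\[\ll(M^{-1/4}+o(1))B^{-k},\]
uniformly in $M$ and $N$.
\end{theorem}

This implies Theorem \ref{t2}. Indeed $2(m_0+k-1)=k^2+3k$, so that we may take all indices to be long and treat each orthant in turn. By Lemma \ref{long} and H\"older's inequality, only $O(B^{s-k-1})$ solutions have a zero coordinate.

We begin with the primes $p\le B^\delta$, where $\delta$ is small enough for all the blocks in use. By \eqref{block} for $J_1$ and $J_2$, and Cauchy's inequality, we have $\Pr(F=N)\ll B^{-k}$ and
\[\Pr(F=N,\ \x\equiv\xi\bmod p)\ll p^{1+z(\xi)/4-s}B^{-k}.\]
The bound \eqref{hyp} persists in all large characteristics. Hence the number of $\xi$ modulo $p$ with $z(\xi)=z$, $F(\xi)\equiv N$ and $G_i(\xi)\equiv0$ for all $i$ is $O(p^{s-\max(3,z)})$. Each prime therefore contributes $O(p^{-5/4}B^{-k})$, and the sum over $M<p\le B^\delta$ is satisfactory.

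It remains to show that the primes $p>B^\delta$ contribute $o(B^{-k})$. Suppose that this fails along a sequence of pairs $(B,N)$ with $B\to\infty$. To avoid a long hierarchy of constants we pass to an ultraproduct along this sequence, and we remain there until the end of Section \ref{s:dense}.

Thus $B$ and $N\ll B^k$ become non-standard numbers. A set or function is \emph{internal} if it comes from a sequence of sets or functions. Implied constants, degrees of polynomials and lengths of tuples are always standard, and $o(1)$ denotes an infinitesimal. The standard parts of the probabilities of internal events extend to a countably additive measure, the Loeb measure. The phrases ``almost surely'' and ``positive probability'' refer to this measure. Any event of positive probability contains an internal event of positive probability.

A \emph{large prime} is a non-standard prime $p>B^\delta$. Its residue field $\FF_p$ has characteristic zero, and we use the same letter for an integer and for its image there. We write $\td(\alpha/K)$ for the transcendence degree of $K(\alpha)$ over $K$. Three simple principles will be used repeatedly.

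\begin{itemize}
\item[(P1)] Let $\alpha$ be an internal random tuple in $\FF_p$, where $p$ may itself be random. Its \emph{type} is its ideal of polynomial relations over $\QQ$. There are only countably many types. Hence any event of positive probability has an internal subevent of positive probability on which the type is constant. We call this \emph{fixing the type}.
\item[(P2)] Suppose that, on an internal event of positive probability, one random variable takes $O(1)$ values for each value of another. By choosing the most popular value we may assume that the first is an internal function of the second, still with positive probability.
\item[(P3)] For a fixed large prime $p$ and a countable field $K\subset\FF_p$, independent uniform variables on intervals of unbounded length are almost surely algebraically independent over $K$.
\end{itemize}

In what follows $p(c)$ denotes a large prime and $\psi(c)$ a tuple in $\FF_{p(c)}$, both depending internally on the integer $c$.

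\begin{lemma}\label{trans}
Let $J$ be a block, let $i\notin J$, and put $c=S_{J\cup\{i\}}$. Then $x_i$ is almost surely transcendental over $\QQ(\psi(c))$ in $\FF_{p(c)}$.
\end{lemma}

\begin{proof}
Otherwise we fix the type, and find with positive probability that $x_i$ lies in one of $O(1)$ classes modulo $p(c)$ determined by $c$. This confines $(c,x_i)$ to a set of size $o(B^k\#I_i)$. By \eqref{block}, the squares of the probabilities of the values of $(c,x_i)$ have sum $O(B^{-k}/\#I_i)$. Cauchy's inequality now gives a contradiction.
\end{proof}

The next lemma says that a typical level set of $S_J$ is Zariski dense in characteristic zero.

\begin{lemma}\label{char0}
Let $J$ be a block and let $\x'$ be obtained from $\x_J$ by omitting one coordinate. Let $\Phi_c$ be an internal family of non-zero integer polynomials of bounded degree. Then $\Phi_{S_J}(\x')\ne0$ almost surely.
\end{lemma}

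\begin{proof}
We may suppose that each $\Phi_c$ is primitive. Put $m=\#J$ and choose a prime $q\in(B^\delta/2,B^\delta]$. Almost surely no coordinate of $\x_J$ is divisible by $q$. For each of the $O(B^k)$ values of $c$, the conditions $\Phi_c(\x')=0$ and $S_J=c$ leave $O(q^{m-2})$ classes for $\x_J$ modulo $q$. By Cauchy's inequality and \eqref{block}, these classes have total probability
\[\ll (B^kq^{m-2})^{1/2}(q^m\cdot q^{1-2m}B^{-k})^{1/2}=q^{-1/2}.\qedhere\]
\end{proof}

The corresponding statement modulo large primes lies deeper.

\begin{theorem}\label{dense}
Let $J$ be admissible and put $c=S_J$. Then almost surely we have
\[\td(\x_J/\QQ(\psi(c)))\ge\#J-1\quad\text{in $\FF_{p(c)}$.}\]
\end{theorem}

\section{The geometric sieve for diagonal forms: large primes}\label{s:large}

In this section we deduce Theorem \ref{t3} from Theorem \ref{dense}. Write $\uu=\x_{J_1}$ and $\w=\x_{J_2}$, of lengths $m$ and $n$. Under our supposition $\Pr(F=N)$ has order $B^{-k}$. Let $\Pr_N$ be the probability conditional on $F=N$. For this measure $\uu$ and $\w$ are independent, and uniform on their level sets, once $S_{J_1}$ is given.

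\begin{lemma}\label{abs}
An internal event that depends only on $\uu$, or only on $\w$, and that is null for $\Pr$, is null for $\Pr_N$.
\end{lemma}

\begin{proof}
By symmetry suppose that the event $E$ depends on $\uu$. Put $h(c)=\Pr(S_{J_2}=N-c)$, fix $\theta>0$, and let $T$ be the set of $c$ with $h(c)>\theta^{-1}B^{-k}$. Then $\#T\le\theta B^k$. The part of $E$ with $S_{J_1}\notin T$ contributes $O(\theta^{-1}\Pr(E))=o(1)$. The distribution of $S_{J_1}$ has the form $\mu*\nu$, with $\|\mu\|_2\ll B^{-k/2}$ and $\nu$ as in Lemma \ref{spread}. That lemma, with the sign of $a$ reversed, gives
\[\Pr\nolimits_N(S_{J_1}\in T)\ll B^k\langle\mu*\nu,h1_T\rangle\ll\theta^\kappa.\]
The result follows on letting $\theta\to0$.
\end{proof}

\begin{lemma}\label{share}
Let $\varpi(\uu)$ be a large prime depending internally on $\uu$. Then, almost surely for $\Pr_N$, we have $\td(\w/\QQ(N,\uu))\ge n-1$ in $\FF_{\varpi(\uu)}$. The same holds with the two halves interchanged.
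\end{lemma}

\begin{proof}
Suppose that this fails on an internal event $E$ of positive probability. For each $c$ choose a vector $\uu(c)$ with $S_{J_1}=N-c$ that has the greatest number of partners $\w$ in $E$. The event $(\uu(S_{J_2}),\w)\in E$ depends only on $\w$, and has $\Pr_N$-probability at least that of $E$. By Lemma \ref{abs} this contradicts Theorem \ref{dense}, with $p(c)=\varpi(\uu(c))$ and $\psi(c)=(N,\uu(c))$.
\end{proof}

We are supposing that there is an internal event $E$ of positive $\Pr_N$-probability, on which a large prime $p=p(\uu,\w)$ divides every $G_i(\x)$. Fix the type of $\x$ in $\FF_p$, and let $L=\QQ(N)\subset\FF_p$. By \eqref{hyp} we have
\begin{equation}\label{td}
\td(\x/L)\le m+n-3.
\end{equation}

Suppose first that $\td(\uu/L)<m$. Then one coordinate, say $u_1$, is algebraic over $L$ and the others. Thus $p\mid g(\uu,N)$ for a fixed integer polynomial $g$, whose leading coefficient in $u_1$ is non-zero modulo $p$. By Lemma \ref{abs}, the integer $g(\uu,N)$ is almost surely non-zero on $E$. It has size $B^{O(1)}$, and so has $O(1)$ large prime factors. By (P2) we may take $p$ to be a function of those coordinates of $\uu$ that occur in $g$.

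If $\td(\uu/L)=m-1$ then \eqref{td} gives $\td(\w/L(\uu))\le n-2$, contrary to Lemma \ref{share}. If $\td(\uu/L)\le m-2$ we may arrange that $u_1$ and $u_2$ are both algebraic over $L(u_3,\dots,u_m)$, and that $g$ does not involve $u_2$. The other coordinates then determine $p$, and confine $u_2$ to $O(1)$ classes modulo $p$. This event is null, by Lemma \ref{abs}.

Hence $\td(\uu/L)=m$, and by symmetry $\td(\w/L)=n$. Now \eqref{td} yields
\begin{equation}\label{td2}
\td(\uu/L(\w))\le m-3,\qquad\td(\w/L(\uu))\le n-3.
\end{equation}
Put $\uu'=(u_1,\dots,u_{m-1})$. After relabelling, $u_1$ and $u_2$ are algebraic over $L(u_3,\dots,u_{m-1},\w)$. So for $i=1,2$ there is a fixed integer polynomial
\[g_i(U_i,U_3,\dots,U_{m-1};\w,N)\]
that vanishes modulo $p$ on $E$, while its leading coefficient $b_i$ with respect to $U_i$ does not.

\begin{lemma}\label{siegel}
Let $R$ be a standard positive integer, and let $\w_1,\dots,\w_R$ be values of $\w$. There is a non-zero integer polynomial $\Phi(U_1,\dots,U_{m-1})$, of degree $O(\sqrt R)$ and with coefficients of size $B^{O(\sqrt R)}$, such that $p(\uu,\w_j)$ divides $\Phi(\uu')$ whenever $(\uu,\w_j)\in E$. The implied constants are independent of $R$.
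\end{lemma}

\begin{proof}
Let $\Phi$ have degree at most $D$ and unknown coefficients, and specialise $\w$ to $\w_j$. Division by $g_1$ and $g_2$ shows that $(b_1b_2)^D\Phi$ is congruent modulo $(g_1,g_2)$ to an integer polynomial of degree $O(1)$ in $U_1,U_2$, and of degree $O(D)$ in the other $m-3$ variables. The $O(D^{m-3})$ coefficients of this remainder are linear forms in the unknowns, with integer coefficients of size $B^{O(D)}$. It suffices to make them all vanish, for every $j$. We have $O(RD^{m-3})$ equations in $\gg D^{m-1}$ unknowns. If $D$ is a large enough multiple of $\sqrt R$, there are at least twice as many unknowns as equations. Siegel's lemma then gives a non-zero solution of size $B^{O(D)}$.
\end{proof}

Choose $S_{J_1}$ according to $\Pr_N$, and then choose $\uu,\w_1,\dots,\w_R$ independently from the corresponding level sets. The expected number of $j$ with $(\uu,\w_j)\in E$ is $R\Pr_N(E)$.

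The primes $p(\uu,\w_j)$ attached to these $j$ are almost surely distinct. For if $p(\uu,\w_1)=p(\uu,\w_2)$ with positive probability, we may choose the most favourable $\w_1$ for each $\uu$, and put $\varpi(\uu)=p(\uu,\w_1)$. Then \eqref{td2} contradicts Lemma \ref{share}.

Moreover $\Phi(\uu')\ne0$ almost surely. Otherwise we may choose the most favourable $\w_1,\dots,\w_R$ for each value of $S_{J_1}$, and contradict Lemmas \ref{char0} and \ref{abs}.

A non-zero integer of size $B^{O(\sqrt R)}$ has $O(\sqrt R)$ large prime factors. We conclude that $R\Pr_N(E)\ll\sqrt R$, which is false for large $R$. This proves Theorem \ref{t3}, subject to Theorem \ref{dense}.

\section{The geometric sieve for diagonal forms: rigidity}\label{s:rigid}

Fix a large prime $p$ and write $\FF=\FF_p$. We show that a function from the integers to $\FF$ which behaves algebraically along translates of the $k$th powers is itself algebraic.

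\begin{lemma}\label{rigid}
Let $a\ne0$, $d$ and $\ve>0$ be standard, with $a,d\in\ZZ$. Let $\cC$ be an internal set of $\gg B^k$ integers of size $O(B^k)$, and let $\phi:\cC\to\FF$ be internal. Let $R_n\in\FF[Y,T]$ be an internal family of non-zero polynomials of degree at most $d$. Suppose that for each $c\in\cC$ there are at least $\ve B$ integers $y\in[1,B]$ with
\begin{equation}\label{along}
R_{c+ay^k}(y,\phi(c))=0.
\end{equation}
Then there is a finitely generated field $K\subset\FF$, and an internal subset of $\cC$ of size $\gg B^k$, on which $\phi(c)$ is algebraic over $K(c)$.
\end{lemma}

The proof introduces an arbitrarily large number $j$ of new variables, which have no effect on the value of $s$. Throughout this section $\y$ is uniform on $[1,B]^j$, and $S=y_1^k+\dots+y_j^k$. The first step passes from separate to joint algebraicity.

\begin{lemma}\label{joint}
Let $\cG\subset[1,B]^j$ be internal and of positive probability, and let $\Phi:\cG\to\FF$ be internal. Suppose that on each line parallel to the $i$th axis, for each $i$, the points $(y_i,\Phi(\y))$ satisfy a non-trivial equation of degree at most $d$. Then there is a finitely generated field $K$ such that $\Phi(\y)$ is algebraic over $K(\y)$ with positive probability.
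\end{lemma}

\begin{proof}
For each $i$ in turn we keep only the most popular irreducible factor on each line. This shrinks $\cG$ by a bounded factor, and makes all the equations irreducible over $\FF$. Put $C=d^2+1$. By H\"older's inequality, a random grid with $C+1$ values in each coordinate lies in $\cG$ with positive probability. We may therefore fix sets $A_1,\dots,A_j$, each of $C$ integers that are distinct in $\FF$, such that $\prod_i(A_i\cup\{y_i\})\subset\cG$ with positive probability. Let $K$ be generated by the $A_i$ and the values of $\Phi$ on $\prod_iA_i$.

Consider a line of the enlarged grid in direction $i$, with equation $R=0$. Let $K'$ be generated by the $C$ points $(y_i,\Phi)$ on it that lie over $A_i$. By linear algebra, some non-zero polynomial over $K'$ of degree at most $d$ vanishes at these points. By B\'ezout's theorem it is divisible by $R$. Thus, up to a scalar, $R$ has coefficients algebraic over $K'$. Since $R=0$ is irreducible and is not a vertical line, the value of $\Phi$ at the remaining point is algebraic over $K'(y_i)$. The lemma follows by induction on the number of coordinates not taken from the $A_i$.
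\end{proof}

Let $r_j$ be the largest $e$ with the following property. There is an internal function $\sigma$ from the integers to $\FF^e$, and a finitely generated field $K\subset\FF$, such that with positive probability the coordinates of $\sigma(S)$ are algebraic over $K(\y)$ and algebraically independent over $K$. Thus $1\le r_j\le j$.

\begin{lemma}\label{rank}
We have $r_j=1$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
If $j>m_0$ then each $y_i$ is almost surely transcendental over $K(\sigma(S))$, by Lemma \ref{trans}. So the coordinates of $\sigma(S)$ remain independent over $K(y_i)$, and on fixing $y_i$ we see that $r_{j-1}\ge r_j$. The sequence is therefore eventually constant. Take $j>3m_0$ with $r_{j-1}=r_j=e$, and take $\sigma=\sigma(S)$ and $K$ as in the definition of $r_j$.

We fix the type of $\y$, $\sigma$ and generators of $K$, on an internal set $\cG$ of positive probability. The fields $\Lambda=K(\y,\sigma)$ are then isomorphic for all $\y\in\cG$. By (P3), $\Lambda$ is a finite extension of the rational function field $K(\y)$. The derivations $\partial_i=\partial/\partial y_i$ extend to $\Lambda$, and the matrix $(\partial_i\sigma)_{i\le j}$ has rank $e$. We shall shrink $\cG$ several times, always retaining positive probability.

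\medskip
\emph{Step 1. For any non-empty set $I$ of indices, we may assume that $\sum_{i\in I}\partial_i\sigma$ is an internal function of the integer polynomial}
\[A(t)=\sum_{i\in I}(y_i+t)^k+\sum_{i\notin I}y_i^k.\]

Let $\tau$ be a coordinate of $\sigma$, with minimal equation $R(\y,\tau)=0$ over $K$. Then $\partial_TR(\y,\tau)\neq0$. Let $\mathbf v$ be the indicator vector of $I$. For $\y\in\cG$ the point $(0,\tau(A(0)))$ is a smooth point of the plane curve $R(\y+t\mathbf v,T)=0$. It lies on a unique $\FF$-irreducible component $\Gamma_\y$, whose slope there is $\sum_{i\in I}\partial_i\tau$.

Group the points of $\cG$ according to the line in direction $\mathbf v$ and the component on which they lie. There are $O(B^{j-1})$ groups, so we may discard those with fewer than $\ve'B$ elements, for a small standard $\ve'>0$. For each remaining $\y$, the curve $\Gamma_\y$ contains $(t,\tau(A(t)))$ for at least $\ve'B$ integers $|t|\le B$. Two distinct irreducible curves of bounded degree meet in $O(1)$ points, and these account for $o(B)$ integers $t$. Hence $A$ leaves only $O(1)$ possibilities for $\Gamma_\y$, and so for the slope. Now apply (P2).

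\medskip
\emph{Step 2. The vector $\partial_i\sigma$ is algebraic over $K(\sigma,y_i)$.}

Step 1 with $I=\{i\}$ allows us to write $\partial_i\sigma=\omega_i(S,y_i)$, with $\omega_i$ internal. If a coordinate of this vector were transcendental over $K(\sigma,y_i)$, we could adjoin it to $\sigma$ and fix $y_i$. This would give $r_{j-1}>e$.

\medskip
\emph{Step 3. Let $\Lambda_0$ be the algebraic closure of $K(\sigma)$ in $\Lambda$. Each coordinate of $\partial_i\sigma$ is a polynomial in $y_i$ of degree less than $k$, with coefficients in $\Lambda_0$.}

Apply Step 1 to a set $I$ of size $m_0+1$ containing $i$. Choose $c$ such that $\cG_c=\cG\cap\{S=c\}$ has $\gg B^{j-k}$ elements. Fix one coordinate of $\sigma$, and write $\omega_l(y)$ for that coordinate of $\omega_l(c,y)$. On $\cG_c$, the sum $\sum_{l\in I}\omega_l(y_l)$ is determined by the power sums of $\y_I$ of degrees $1,\dots,k-1$.

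At least $2m_0$ indices lie outside $I$. So by Lemma \ref{long} each $\y_I$ has $O(B^{j-\#I-k})$ extensions to $\cG_c$, and $\y_I$ takes $\gg B^{\#I}$ values. By Cauchy's inequality, $\gg B^{2\#I-k(k-1)/2}$ pairs of these values have the same power sums. Let $Y_l$ be the projection of $\cG_c$ to the $l$th coordinate, and put
\[g_l(\boldsymbol\alpha,\lambda)=\sum_{y\in Y_l}e\Big(\alpha_1y+\dots+\alpha_{k-1}y^{k-1}+\frac{\lambda\omega_l(y)}p\Big).\]
Writing $\EE_\lambda$ for the average over $\lambda$ modulo $p$, we obtain
\[\EE_\lambda\int_{[0,1]^{k-1}}\prod_{l\in I}|g_l|^2d\boldsymbol\alpha\gg B^{2\#I-k(k-1)/2}.\]
For each $\lambda$ the integral of $\prod_{l\ne i}|g_l|^2$ is $O(B^{2m_0-k(k-1)/2})$, by orthogonality and \eqref{vmvt}. Hence $\EE_\lambda\sup_{\boldsymbol\alpha}|g_i|^2\gg B^2$. We apply Weyl differencing $k$ times, which removes $\boldsymbol\alpha$, and then average over $\lambda$. This produces $\gg B^{k+1}$ vectors $(y,\mathbf h)\in[-B,B]^{k+1}$ such that
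\begin{equation}\label{cube}
\sum_{\boldsymbol\epsilon\in\{0,1\}^k}(-1)^{\epsilon_1+\dots+\epsilon_k}\,\omega_i(y+\boldsymbol\epsilon\cdot\mathbf h)=0,
\end{equation}
with all the arguments in $Y_i$.

By (P3), one such vector is algebraically independent over $K_c=K(\sigma(c))$. By Step 2, $\omega_i(z)$ is algebraic over $K_c(z)$ for each argument $z$. Apply the derivations $\partial/\partial h_1,\dots,\partial/\partial h_k$ to \eqref{cube}. Only the term with $z=y+h_1+\dots+h_k$ survives, and so $(d/dz)^k\omega_i(z)=0$ in the function field $K_c(z,\omega_i(z))$. Since the characteristic is zero, $\omega_i(z)$ is a polynomial in $z$ of degree less than $k$ over the constant field. This proves the claim at one point of $\cG$, and hence at all of them, because the type is fixed.

\medskip
\emph{Step 4. We have $e=1$.}

Let $\tau$ be a coordinate of $\sigma$. By Step 3 we can write $\partial_i\tau=Q_i'(y_i)$, where $Q_i\in\Lambda_0[Y]$ has degree at most $k$ and no constant term. Put $\gamma=\sum_iQ_i(y_i)$. Then $d\gamma-d\tau$ is a $\Lambda$-linear combination of differentials of elements of $\Lambda_0$. It follows from the Jacobian criterion that $\gamma\in\Lambda_0$.

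Each element of $\Lambda_0$ takes $O(1)$ values for a given $S$. So there are fixed $c$, $\gamma\in\FF$ and $Q_i\in\FF[Y]$, for which $\gg B^{j-k}$ points of $\cG$ satisfy
\[\sum_iy_i^k=c,\qquad\sum_iQ_i(y_i)=\gamma.\]
Now put $f_i=\sum_{1\le y\le B}e(\alpha y^k+\lambda Q_i(y)/p)$. Then
\[\EE_\lambda\int_0^1|f_1\cdots f_j|\,d\alpha\gg B^{j-k}.\]
By H\"older's inequality, orthogonality and Lemma \ref{long}, any $j-2$ of the factors have a product with integral $O(B^{j-2-k})$. Given $i\neq i'$, we deduce that for a positive proportion of $\lambda$ there is an $\alpha$ with $|f_i|,|f_{i'}|\gg B$.

If a Weyl sum of length $B$ has size $\gg B$, then each non-constant coefficient of its phase is within $o(1)$ of a rational with bounded denominator; see \cite[Prop.~4.3]{GT}. Let $\beta$ be the coefficient of $Y^l$ in $Q_i$ for some $l<k$, or the coefficient of $Y^k$ in $Q_i-Q_{i'}$. Then $\lambda\beta/p$ has this property for a positive proportion of $\lambda$, which forces $\beta=0$.

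All the $Q_i$ are therefore the same multiple of $Y^k$, and $(\partial_i\tau)_{i\le j}$ is proportional to $(y_i^{k-1})_{i\le j}$. This holds for each coordinate $\tau$, whence $e=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Take $j\ge m_0$ with $r_j=1$. There are $\gg B^{k+j}$ pairs $(c,\y)$ for which \eqref{along} holds with $y=y_i$ for every $i$. So for some integer $n$ there is an internal set $\cG$ of vectors $\y$, of positive probability, for which this happens with $c=n-aS$. Since $c+ay_i^k$ does not depend on $y_i$, Lemma \ref{joint} applies to $\Phi(\y)=\phi(n-aS)$.

Thus $\phi(c)$ is algebraic over $K(\y)$ with positive probability, and we may suppose that $n\in K$. Then $c$ is almost surely transcendental over $K$. As $r_j=1$, it follows that $\phi(c)$ is algebraic over $K(c)$ on an internal event of positive probability. By Lemma \ref{long} and Cauchy's inequality, $c$ takes $\gg B^k$ values on this event.
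\end{proof}

\section{The geometric sieve for diagonal forms: Zariski density}\label{s:dense}

We now prove Theorem \ref{dense}, beginning with the case in which $p(c)=p$ is constant. Label the elements of $J$ so that $\{1,\dots,m\}$ is a block and all later indices are long. Here $m=m_0$ in case (a) of the definition of admissibility. Write $S_j=S_{\{1,\dots,j\}}$. For $j\ge m$, let $e_j$ be the largest $e$ such that, for some internal $\psi$, we have
\[\td(x_1,\dots,x_j/\QQ(\psi(S_j)))\le j-e\]
with positive probability. Then $1\le e_j\le j$, and we must show that $e_{\#J}=1$. This follows from the next two lemmas.

\begin{lemma}
In case (a) we have $e_{m}\le k$.
\end{lemma}

\begin{proof}
Suppose not, and fix the type. Then $S_m$ and the residues of some $m-k-1$ of the coordinates leave $O(1)$ possibilities for the others modulo $p$. If $p>B$ there are $O(B^k\cdot B^{m-k-1})$ such vectors, which is a contradiction. If $p\le B$ there are $O(B^kp^{m-k-1})$ possibilities for $S_m$ together with the class of $(x_1,\dots,x_m)$. By the second part of Lemma \ref{long}, their total probability is
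\[\ll(B^kp^{m-k-1})^{1/2}(p^m\cdot p^{k-2m}B^{-k})^{1/2}=p^{-1/2},\]
which is again a contradiction.
\end{proof}

\begin{lemma}
For $m\le j<\#J$, either $e_{j+1}<e_j$ or $e_{j+1}=1$.
\end{lemma}

\begin{proof}
Suppose that $e=e_{j+1}\ge e_j$. Write $\x=(x_1,\dots,x_j)$, $y=x_{j+1}$, $a=a_{j+1}$ and $c=S_j$. Take $\psi$ as in the definition of $e_{j+1}$, and put
\[K_y=\QQ(y,\psi(c+ay^k)).\]
By Lemma \ref{trans} we have $\td(\x/K_y)\le j-e$ on an internal event $E$ of positive probability. By Cauchy's inequality there is a fixed $y_0$ such that $(\x,y)$ and $(\x,y_0)$ both lie in $E$ with positive probability. For each fixed $y$, the generators of $K_yK_{y_0}$ are internal functions of $c$. The definition of $e_j$ therefore shows that $\td(\x/K_yK_{y_0})\ge j-e$ almost surely. Hence, with positive probability,
\[\td(\x/K_y)=\td(\x/K_{y_0})=\td(\x/K_yK_{y_0})=j-e.\]

It follows that $\x$ has the same locus $V$ over the algebraic closures of all three fields. The field of definition of $V$ is algebraic over both $K_y$ and $K_{y_0}$. It also lies in $\FF_p$, since $V$ is defined over the algebraic closure of $K_{y_0}$ in $K_{y_0}(\x)$.

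Fix the type of $\x$ and the generators of $K_y$ and $K_{y_0}$. The field of definition is then generated by a tuple $\phi$ of fixed rational functions in these quantities. Being algebraic over $K_{y_0}$, this tuple takes $O(1)$ values for each $c$. By (P2) we may suppose that $\phi=\phi(c)$ on an internal event $E'$ of positive probability. On $E'$ we have
\[\td(\x/\QQ(\phi(c)))\le j-e.\]
Being algebraic over $K_y$, each coordinate of $\phi(c)$ satisfies an equation of the form \eqref{along} on $E'$.

Let $\cC$ be the set of $c$ for which $\Pr(S_j=c)\ge\ve B^{-k}$ and $\Pr(E'\mid S_j=c)\ge\ve$. If $\ve$ is small then $S_j\in\cC$ with positive probability, so that $\#\cC\gg B^k$ by \eqref{block}. We may now apply Lemma \ref{rigid} to each coordinate of $\phi$ in turn. We obtain a finitely generated field $K$, and an internal set $\cC'\subset\cC$ of size $\gg B^k$, on which $\phi(c)$ is algebraic over $K(c)$. The event $E'\cap\{S_j\in\cC'\}$ has positive probability, and on it $\td(\x/K)\le j-e+1$. By (P3) we must have $e=1$.
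\end{proof}

It remains to let the prime vary. Write $J=J'\cup\{i\}$, where $J'$ is a block and $i$ is long. Put $c=S_J$, $c'=S_{J'}$ and $y=x_i$. Suppose that the conclusion of Theorem \ref{dense} fails on an internal event $E$ of positive probability. By Lemma \ref{trans} we may assume that
\[\td(\x_{J'}/\QQ(\psi(c),y))\le\#J'-2\]
on $E$. Let $\x'$ be $\x_{J'}$ with one coordinate omitted, and fix the type. Then $\x'$ satisfies a non-trivial congruence modulo $p(c)$, of bounded degree $d$, which is determined by $(c',y)$. We discard those pairs $(c',y)$ for which the conditional probability of $E$ is less than a small standard $\ve>0$.

Let $t$ be the number of monomials in $\x'$ of degree at most $d$. Choose $t$ independent points from the level set $S_{J'}=c'$, and let $\Delta$ be the determinant of the values of these monomials. By Lemma \ref{char0}, applied to one row at a time, $\Delta\ne0$ almost surely. After discarding a null set of $c'$, we may assume that $\Delta=0$ has conditional probability at most $\ve^t/2$.

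For each remaining pair $(c',y)$, the prime $p(c'+a_iy^k)$ divides $\Delta$ with conditional probability at least $\ve^t$. But a non-zero $\Delta$ has only $O(1)$ large prime factors. So only $O(\ve^{-t})$ primes can occur for a given $c'$. By (P2) we may assume that $p(c)=\varpi(c')$ on $E$, for an internal function $\varpi$.

Let $T_p$ be the set of values $c$ of $S_J$ with $p(c)=p$, and fix $\theta>0$. Only finitely many $p$ have $\#T_p>\theta B^k$. Each of these accounts for a null part of $E$, by the case already proved. Let $\mu$ and $\nu$ be the distributions of $c'$ and $a_iy^k$. By Lemma \ref{spread} and Cauchy's inequality, the other primes contribute at most
\[\sum_p\langle\nu*(\mu1_{\varpi=p}),1_{T_p}\rangle\ll\theta^\kappa\sum_p\|\mu1_{\varpi=p}\|_2(\#T_p)^{1/2}\ll\theta^\kappa\|\mu\|_2B^{k/2}\ll\theta^\kappa.\]
Letting $\theta\to0$ shows that $E$ is null. This contradiction proves Theorem \ref{dense}, and with it Theorems \ref{t1}, \ref{t2} and \ref{t3}.

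\section{Proof of Corollary \ref{c1}: coprime polynomials}\label{s:coprime}

We return to the standard setting, and work with one of two boxes. In the first, $s\ge k^2+3k$ and all indices are long. In the second, $s\ge4(\ell+2k)-2$, and we take two blocks as in Lemma \ref{short}, with all other indices long. Theorem \ref{t3} applies to both. For the second box, $\sigma_\infty$ denotes the density of the limiting distribution of $F(\x)/B^k$.

Fix $M$, and compact open sets $\Omega_p\subset\ZZ_p^s$ for $p\le M$. The circle method shows that
\begin{equation}\label{HL}
\begin{split}
B^k\Pr(F(\x)=N,\ &\x\in\Omega_p\text{ for }p\le M)\\
&=\sigma_\infty(N/B^k)\prod_{p\le M}\sigma_p(\Omega_p)\prod_{p>M}\sigma_p(\ZZ_p^s)+o(1),
\end{split}
\end{equation}
uniformly in $N$. To see this, use the dissection from Lemma \ref{short}, with $\x$ in a class to a fixed modulus. For the first box the minor arcs are negligible by \eqref{minor} and Lemma \ref{long}, since $s>2m_0$. For the second we use \eqref{minor} for $4k$ long variables, and Cauchy's inequality with \eqref{dim} for the two sets of short variables.

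In both cases there are at least $4k$ long variables. By \eqref{major}, the part of the major arcs with $n>R$ or $|\beta|>RB^{-k}$ contributes $O(R^{-1})+o(1)$ to \eqref{HL}. For fixed $R$, on the remaining part, each $f_i$ is within $o(1)$ of the product of a normalised complete sum and an integral. We obtain \eqref{HL} on letting $R\to\infty$. The same bound for complete sums gives $\sigma_p(\ZZ_p^s)=1+O(p^{-2})$.

For large $p$, Hensel's lemma shows that a non-zero class modulo $p$ has $\sigma_p$-measure at most $p^{1-s}$. By rescaling, the zero class has measure $O(p^{k-s})$. It follows from \eqref{hyp} that
\begin{equation}\label{local}
\sigma_p(\Omega_p^*)=1+O(p^{-2}),
\end{equation}
uniformly in $N$.

Now let compact open sets $\Omega_p$ be given for all $p$, with $\Omega_p=\Omega_p^*$ for all but finitely many. By Theorem \ref{t3}, imposing the conditions at $p>M$ changes the left side of \eqref{HL} by $O(M^{-1/4})+o(1)$, once $M$ is large. By \eqref{local}, it changes the product on the right by $O(1/M)$. Letting $B\to\infty$ and then $M\to\infty$, we find that
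\begin{equation}\label{all}
B^k\Pr(F(\x)=N,\ \x\in\Omega_p\text{ for all }p)=\sigma_\infty(N/B^k)\prod_p\sigma_p(\Omega_p)+o(1).
\end{equation}
Corollary \ref{c1} is the case of the first box, with $\Omega_p=\Omega_p^*$ throughout.

\section{Proof of Corollary \ref{c2}: arithmetic purity}

We have
\[4(\ell+2k)-2<8k\log k+(8+4\log2)k+2\le8k\log k+12k,\]
so that one of the two boxes in Section \ref{s:coprime} is available. Since $X(\RR)\ne\emptyset$, we may assume that two of the $a_i$ have opposite signs, after changing the sign of a variable if $k$ is odd. We make these two indices long. Then $\sigma_\infty(0)>0$, provided that $\rho$ is small.

Let $G_1,\dots,G_r$ be forms of positive degree that define the closure of $Z$ in $\PP_\ZZ^{s-1}$. They satisfy \eqref{hyp}, and they determine an integral model $\mathcal U$ of $U$. The points of $\mathcal U(\ZZ_p)$ are those represented by zeros of $F$ in $\Omega_p^*$.

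Let $\prod_pV_p$ be a non-empty basic open subset of $U(\mathbf A_\QQ^f)$, so that $V_p=\mathcal U(\ZZ_p)$ for almost all $p$. For these primes put $\Omega_p=\Omega_p^*$. For each other prime let $\Omega_p$ be a small compact open neighbourhood of a primitive vector representing a point of $V_p$, chosen so that every zero of $F$ in $\Omega_p$ represents such a point.

Each $\Omega_p$ contains a non-singular zero of $F$, whence $\sigma_p(\Omega_p)>0$ for $N=0$. By \eqref{local}, the main term in \eqref{all} is positive. So for large $B$ there is an integer zero of $F$ lying in every $\Omega_p$. It gives a point of $U(\QQ)$ in $\prod_pV_p$, as required.

\section{Proof of Corollary \ref{c3}: local solubility}

With Theorem \ref{t1} available, we can follow the method of Poonen and Stoll \cite{PS}, in the form used in \cite{BBL} and \cite{BHB}. Formula \eqref{all} holds equally in any orthant, and for the dilate by $B$ of any fixed box inside it. We apply it with $N=0$ and $G_i=X_i$, so as to count primitive vectors. This shows that the points of $X(\QQ)$, ordered by height, are equidistributed in $\prod_vX(\QQ_v)$ with respect to a product $\prod_v\tau_v$. Here $\tau_v$ is the probability measure induced by the local density at $v$.

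Put $V_v=\pi(Y(\QQ_v))$. This set is semi-algebraic, by the theorems of Tarski--Seidenberg and Macintyre, and so its boundary has measure zero. Since $Y$ is smooth and $Y(\QQ_v)\ne\emptyset$, there is a $\QQ_v$-point at which $\pi$ is smooth. Hence $\tau_v(V_v)>0$. It follows that the proportion of points lying in $V_v$ for $v=\infty$ and all $v\le M$ tends to the product of the corresponding $\tau_v(V_v)$.

The hypotheses on the fibres allow us to apply \cite[Cor.~3.7]{BBL}. This provides a closed subset $Z\subset X$ of codimension at least $2$ such that, for all large $p$, every point of $X(\QQ_p)$ that does not reduce into the closure of $Z$ lies in $V_p$. By Theorem \ref{t1}, the conditions at primes $p>M$ exclude a proportion $O(M^{-1/4})+o(1)$ of the points. By \eqref{local} we have $\tau_p(V_p)=1+O(p^{-2})$. On letting $B\to\infty$ and then $M\to\infty$, we see that the required proportion tends to $\prod_v\tau_v(V_v)>0$.

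\end{document}
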